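\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremX}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\k{\mathbf{k}}
\renewcommand\S{\mathbb{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathcal{A}}
\newcommand\C{\mathcal{C}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\ot{\otimes}
\newcommand\bc{\overline{c}}
\newcommand\Ob{\operatorname{Ob}}

\title{The isomorphism problem for Brauer categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G30, 16D90; Secondary 18M05, 20C30}
\keywords{Brauer category, Brauer algebra, Quasi-cellular category,
Morita equivalence, Jucys--Murphy elements}

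\begin{document}
\begin{abstract}
We determine, over every field, when two truncated Brauer categories are
isomorphic. Apart from the isomorphisms between non-singular parameters found
by Habiro and Katada, there is exactly one further family. It relates the
parameters $\delta$ and $2-\delta$, and we construct it explicitly over
commutative rings. In characteristic $0$ we also classify the Brauer algebras
up to isomorphism.

We further show that, under a finiteness condition, perfectness of a stratified
linear category is detected by its center. Hence, over any commutative ring, a
Brauer algebra is Morita or derived equivalent to the corresponding sum of group
algebras of symmetric groups only if its parameter is non-singular.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The \emph{Brauer algebras} $B^\delta(r)$ \cite{Brauer} form a family of algebras
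with a fixed basis, whose multiplication depends on a parameter $\delta$ in a
commutative ring $\k$. They are the endomorphism algebras of the \emph{Brauer
category} $B=B^\delta$ \cite{LZ}. This paper is about how far the isomorphism
type remembers $\delta$.

For most parameters it does not. Over $\mathbb C$, the algebra is semisimple for
$\delta\notin\Z$ by Wenzl \cite{Wenzl}, and the semisimple Brauer algebras were
decomposed into matrix algebras by Brown \cite{Brown}. Over a field, K\"onig and
Xi \cite{KX} proved that $B^\delta(r)$ is Morita equivalent to a sum of group
algebras of symmetric groups if $\delta$ is \emph{non-singular}. The singular
parameters were found by Rui and Si \cite{Rui,RuiSi,RuiSi2}.

Habiro and Katada \cite{HK} have extended this picture to categories and to all
commutative rings. Write $q\preceq r$ if $0\le q\le r$ and $r-q$ is even. Let
$B_{\preceq r}$ be the full subcategory of $B$ on the objects $q\preceq r$, and
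let $\S_{\preceq r}$ be its subcategory spanned by permutations. By
\cite[Theorem 2]{HK}, $\delta$ is non-singular at ranks $\preceq r$ if and only
if a particular pair of bimodules gives a Morita equivalence between
$B_{\preceq r}$ and $\S_{\preceq r}$, and if and only if a particular functor
$L:B_{\preceq r}\to mB_{\preceq r}$ is an isomorphism. The target of $L$ is
independent of $\delta$. Over a field of characteristic $0$, they also show that
an arbitrary Morita equivalence forces non-singularity.

We improve this theorem in two directions. We remove the restriction on $\k$
from its last part, and we extend the description of the isomorphism type from
the non-singular parameters to all parameters.

\subsection*{Perfectness and the center}

The results of \cite{HK} come from a general theory of stratified and
quasi-cellular categories, recalled in Section~\ref{sec:center}. Our first
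theorem strengthens \cite[Theorem 1]{HK}, where the ``if'' part of (1) is
obtained only for categories with an ``action''.

\begin{theoremX}\label{T1}
Let $\C$ be a stratified linear category over $\A$.
\begin{enumerate}
\item If $\C$ is quasi-cellular, then $\C$ is perfect if and only if
$L:\C\to\C_{b'}$ is an isomorphism.
\item Suppose that $\Ob(\A)$ is finite, and that the algebra $\prod_x\A_x$ either
has finitely many central idempotents or is a finitely generated projective
$\k$-module. Then the following are equivalent: $\C$ is perfect; $\C$ and $\A$ are
Morita equivalent; $\C$ and $\A$ are derived equivalent; $Z(\C)\cong Z(\A)$ as
$\k$-algebras.
\end{enumerate}
\end{theoremX}

\begin{theoremX}\label{T2}
For any commutative ring $\k$, any $\delta\in\k$ and any $r\ge0$, the following
are equivalent.
\begin{enumerate}
\item $\delta$ is non-singular at ranks $\preceq r$.
\item $B_{\preceq r}$ and $\S_{\preceq r}$ are Morita equivalent.
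\item $B_{\preceq r}$ and $\S_{\preceq r}$ are derived equivalent.
\item $B(r)$ and $\bigoplus_{q\preceq r}\k[\gpS_q]$ are Morita equivalent.
\item $B(r)$ and $\bigoplus_{q\preceq r}\k[\gpS_q]$ are derived equivalent.
\item $Z(B(r))\cong\bigoplus_{q\preceq r}Z(\k[\gpS_q])$ as $\k$-algebras.
\end{enumerate}
\end{theoremX}

\subsection*{The parameters $\delta$ and $2-\delta$}

Distinct singular parameters can give isomorphic categories. Let $s_i$, $c_i$ and
$\bc_i$ be the crossing, the contraction and the insertion of an arc at the
positions $i,i+1$. Let $s_{j,i}$ be a transposition and let $e_{j,i}$ be the
diagram with arcs $\{j,i\}$ at the top and bottom and all other strands vertical.
Put
\[
u_i=\delta+2\sum_{j<i}(s_{j,i}-e_{j,i}).
\]

\begin{theoremX}\label{T3}
Let $\k$ be a commutative ring. Suppose that $\delta-2j$ is invertible for all
integers $j$ with $2-r\le j\le r-1$. Then there is an isomorphism
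$\Theta:B^{2-\delta}_{\preceq r}\to B^{\delta}_{\preceq r}$, which is the identity
on objects, such that
\[
\Theta(c_i)=c_iu_i^{-1},\qquad \Theta(\bc_i)=(2-u_i)\bc_i,\qquad
\Theta(s_i)=2\bc_ic_iu_i^{-1}-s_i.
\]
\end{theoremX}

For example, the non-semisimple algebras $B^3(r)$ and $B^{-1}(r)$, $r\ge5$, are
isomorphic over $\Q$. Such a symmetry is suggested by the correspondence between
$\mathfrak{so}(2n+1)$ and $\mathfrak{osp}(1|2n)$ of Rittenberg and Scheunert
\cite{RS}, and by the symmetry $q\mapsto-q^{-1}$ of the
Birman--Murakami--Wenzl algebra. For odd $\delta$ over $\mathbb C$, it is visible
in the decomposition matrices \cite{Martin,CD}. In that case one should also be
able to extract an abstract isomorphism from the graded descriptions of
Ehrig--Stroppel \cite{ES}, Gao--Rui--Song--Wu \cite{GRSW} or
Brundan--Savage--Webster \cite{BSW}. We have not found the formula above, or its
validity over rings, in the literature. Our proof does not use these works.

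\subsection*{The classification}

The main result says that $L$ and $\Theta$ account for all coincidences.

\begin{theoremX}\label{T4}
Let $\k$ be any field, let $\delta,\delta'\in\k$ and let $r\ge0$. Then
$B^\delta_{\preceq r}\cong B^{\delta'}_{\preceq r}$ if and only if one of the
following holds.
\begin{enumerate}
\item $\delta=\delta'$.
\item Both $\delta$ and $\delta'$ are non-singular at ranks $\preceq r$.
\item $\delta+\delta'=2$, and $\delta\ne2j$ in $\k$ for all integers $j$ with
$2-r\le j\le r-1$.
\end{enumerate}
\end{theoremX}

An isomorphism of Brauer algebras need not respect the filtration by the number
of through strands. The next theorem therefore needs a separate argument.

\begin{theoremX}\label{T5}
Let $\k$ be a field of characteristic $0$. Then $B^\delta(r)\cong B^{\delta'}(r)$
if and only if $\delta=\delta'$, or both algebras are semisimple, or $\delta$ and
$\delta'$ are odd integers with $\delta+\delta'=2$.
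\end{theoremX}

For each $r$, the classification of the algebras extends to all but finitely many
characteristics (Corollary~\ref{largep}). We do not settle it in the remaining
characteristics, where we have only Theorems~\ref{T2}--\ref{T4}. Nor do we
classify the singular parameters up to Morita equivalence.

\subsection*{Organization}
Sections~\ref{sec:center}--\ref{sec:alg} prove Theorems~\ref{T1}--\ref{T5}, in
this order.

\subsection*{Conventions}
All functors, equivalences and isomorphisms are $\k$-linear. A derived equivalence
is a triangle equivalence of unbounded derived categories of modules. For a
partition $\mu$, we write $\mu'$ for its transpose and $f^\mu$ for the dimension
of the Specht module $S^\mu$. The box in row $i$ and column $j$ has content $j-i$.

\section{Central idempotents of stratified linear categories}\label{sec:center}

We compare the central idempotents of a stratified linear category with those of
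its base, and deduce Theorem~\ref{T1}.

\subsection{Preliminaries}

The following notions are from \cite{HK}. A \emph{base category} $\A$ is a family
of algebras $\A_x$ indexed by a well-founded poset. A \emph{stratified linear
category} $\C$ over $\A$ has the same objects and two wide subcategories
$\C^\pm$. One requires that $\C^\pm(x,x)=\A_x$, that $\C^+(x,y)=0=\C^-(y,x)$ unless
$x\le y$, and that composition gives isomorphisms
\begin{equation}\label{strat}
\bigoplus_y\C^+(y,z)\ot_{\A_y}\C^-(x,y)\cong\C(x,z).
\end{equation}
Thus $\C(x,x)=\A_x\oplus J_x$, where the ideal $J_x$ is spanned by the morphisms
factoring through objects $y<x$. Let $\varepsilon:\C(x,x)\to\A_x$ be the
projection. The category $\C$ is \emph{perfect} if the pairing
$b:\C^-\ot_\A\C^+\to\A$, given on endomorphisms by $g\ot f\mapsto\varepsilon(gf)$,
has a copairing.

A \emph{quasi-cellular} structure is a second pairing $b'$ with a copairing $d'$,
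such that $b'$ agrees with $b$ whenever one argument is an identity. Write
$d'(1_y)=\sum_{x\le y}d'_{y,x}$ according to \eqref{strat}. Then $d'_{y,y}=1_y$.
The category $\C_{b'}$ has the hom-spaces \eqref{strat}, the identities $d'(1_y)$
and the composition
\[
(f^+\ot f^-)(g^+\ot g^-)=f^+b'(f^-\ot g^+)\ot g^-.
\]
The functor $L:\C\to\C_{b'}$ sends $f\in\C(x,y)$ to $\sum d^+\ot\pi^-(d^-f)$, where
$d'(1_y)=\sum d^+\ot d^-$ and $\pi^-$ is the projection to $\C^-$. In particular,
$\varepsilon L=\varepsilon$ on endomorphisms.

\begin{proposition}[{\cite[Theorems 1 and 3.10]{HK}}]\label{HKfacts}
The category $\C$ is perfect if and only if for each $x$ there is
$\mathbf e_x\in\C(x,x)$ with $\varepsilon(\mathbf e_x)=1_x$ and
$\mathbf e_x\C^+(y,x)=0=\C^-(x,y)\mathbf e_x$ for all $y<x$. In this case $\C$ is
Morita equivalent to $\A$, and $L$ is an isomorphism for every quasi-cellular
structure on $\C$.
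\end{proposition}

\subsection{The map $\chi$}

Let $E(\C)$ be the Boolean ring of idempotents of the center $Z(\C)$. It is an
algebra over $E(\k)$. As in the construction of the Harish-Chandra homomorphism,
the projections $\varepsilon$ give a map of $E(\k)$-algebras
\[
\chi:E(\C)\to E(\A),\qquad z\mapsto(\varepsilon(z_x))_x.
\]
Let $\mathbf 1_x\in E(\A)$ be $1_x$ at the object $x$ and $0$ elsewhere.

\begin{lemma}\label{chi}
The map $\chi$ is injective. If its image contains every $\mathbf 1_x$, then $\C$
is perfect.
\end{lemma}

\begin{proof}
Let $z\in E(\C)$, and let $I$ be a downward closed set of objects with
$\varepsilon(z_y)=0$ for $y\in I$. We claim that $z_y=0$ for $y\in I$. A minimal
counterexample $y$ has $z_y\in J_y$. It also has $z_yJ_y=0$, because
$z_yf^+f^-=f^+z_wf^-=0$ when $f^+f^-$ factors through $w<y$. Hence $z_y=z_y^2=0$,
which proves the claim.

Taking $I=\Ob(\C)$ gives injectivity. If $\chi(z)=\mathbf 1_x$, take
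$I=\{y\mid y<x\}$. The claim and the centrality of $z$ show that
$\mathbf e_x=z_x$ satisfies the conditions of Proposition~\ref{HKfacts}.
\end{proof}

The next lemma replaces counting blocks when $\k$ has infinitely many
idempotents. Its proof uses the localizations of Pierce \cite{Pierce}.

\begin{lemma}\label{count}
Let $R$ be a $\k$-algebra which is finitely generated and projective as a
$\k$-module. Then every injective $E(\k)$-algebra endomorphism of $E(R)$ is
bijective.
\end{lemma}

\begin{proof}
Injectivity passes to localizations, and surjectivity can be tested on them. So it
suffices to show that $E(R)_{\mathfrak m}$ is finite for each maximal ideal
$\mathfrak m$ of $E(\k)$. This localization is a quotient of $E(R)$, so finite
orthogonal families in it lift to orthogonal families.

Let $e_1,\dots,e_t\in E(R)$ be orthogonal with nonzero images. The support of the
projective module $e_iR$ is open and closed in $\operatorname{Spec}\k$. It is
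therefore given by an idempotent $k_i\in\k$ with $k_ie_i=e_i$. We have
$k_i\notin\mathfrak m$, since otherwise $1-k_i\notin\mathfrak m$ would annihilate
$e_i$. Thus $k_1\cdots k_t\ne0$, and there is a prime of $\k$ at which all $e_iR$
have positive rank. So $t$ is at most the number of generators of $R$. A Boolean
ring whose orthogonal families have bounded size is finite.
\end{proof}

\begin{lemma}[Cf. Rickard \cite{Rickard}]\label{derived}
Derived equivalent $\k$-algebras $R,R'$ have isomorphic $E(\k)$-algebras
$E(R)\cong E(R')$.
\end{lemma}

\begin{proof}
Consider the idempotent endomorphisms $z$ of the identity functor of the derived
category of $R$ that commute with the shift. Evaluation at $R$ maps them onto
$E(R)$. If $z_R=0$, then by naturality each $z_M$ is zero on cohomology. So
$1-z_M$ is an invertible idempotent, and $z_M=0$. Hence evaluation is bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

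(1) By Proposition~\ref{HKfacts}, we need only the ``if'' part. For each $x$, the
summands of \eqref{strat} with middle object $x$ form an ideal of $\C_{b'}$. The
category $\C_{b'}$ is the direct sum of these ideals, and distinct ones annihilate
each other. Hence $(d'_{y,x})_y$ is a central idempotent of $\C_{b'}$, where
$d'_{y,x}=0$ unless $x\le y$. If $L$ is an isomorphism, its preimage $z\in E(\C)$
satisfies $\chi(z)=\mathbf 1_x$, because $\varepsilon L=\varepsilon$. Now apply
Lemma~\ref{chi}.

(2) We may identify $\C$ and $\A$ with the unital algebras formed by their
morphisms. Perfectness implies Morita equivalence, which implies the other two
conditions. Each of those gives an isomorphism $\theta:E(\A)\to E(\C)$ of
$E(\k)$-algebras, by Lemma~\ref{derived} in the derived case. The endomorphism
$\chi\theta$ of $E(\A)$ is injective. It is bijective by finiteness or by
Lemma~\ref{count}. Thus $\chi$ is surjective, and $\C$ is perfect. \qed

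\begin{remark}
Some finiteness is needed in (2). Take a non-perfect $\C$ with finitely many
objects. Adjoin countably many isolated objects whose endomorphism algebra is the
algebra of $\C$, and countably many whose endomorphism algebra is that of $\A$.
The result is Morita equivalent to its base and is not perfect.
\end{remark}

\section{Non-singular parameters of the Brauer category}\label{sec:nonsing}

We recall the singular parameters and apply Theorem~\ref{T1} to $B_{\preceq r}$.

\subsection{The singular parameters}

The category $B_{\preceq r}$ is quasi-cellular over $\S_{\preceq r}$, where
$\S_q=\k[\gpS_q]$. For $d\preceq q$, the module $B^+(d,q)$ is spanned by the
diagrams with $d$ through strands. It is free over $\S_d$ on those whose through
strands do not cross. Let $A_{d,q}$ be the Gram matrix of $b$ on this basis, with
entries in $\S_d$. The parameter $\delta$ is \emph{non-singular at ranks
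$\preceq r$} if $A_{d,q}$ is invertible for all $d\preceq q\preceq r$. Define
\[
X_r=\{i,-2i\mid1\le i\le r-2\}\cup\{j\mid4-r\le j\le-1\}\cup X_r^0\subset\Z,
\]
where $X_r^0=\emptyset$ for $r=0,1,3,5$ and $X_r^0=\{0\}$ otherwise.

\begin{proposition}[\cite{Rui,RuiSi}, {\cite[Sections 7 and 8]{HK}}]\label{Xr}
The parameter $\delta$ is non-singular at ranks $\preceq r$ if and only if
$B_{\preceq r}$ is perfect, and if and only if $\delta-m\in\k^\times$ for all
$m\in X_r$. In this case $B_{\preceq r}\cong mB_{\preceq r}$, and $B(r)$ is a direct
sum of matrix algebras over the $\S_q$, $q\preceq r$.
\end{proposition}

\subsection{The center of $B(r)$}

The following holds even when $B(r)$ and $B_{\preceq r}$ are not Morita equivalent.

\begin{lemma}\label{Zres}
The restriction $Z(B_{\preceq r})\to Z(B(r))$ is an isomorphism.
\end{lemma}

\begin{proof}
Every object $q\preceq r$ with $q\ge1$ is a retract of $r$. So a central element
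of $B(r)$ extends uniquely to a central element $z$ of the full subcategory on
these objects. It remains to treat the object $0$ when $r\ge2$ is even. There are
unique scalars with $z_2\bc_1=z_0\bc_1$ and $c_1z_2=z_0'c_1$. They are equal
because $z_2$ commutes with $\bc_1c_1$. For $q\ge2$, every diagram $0\to q$ factors
through $\bc_1:0\to2$, and every diagram $q\to0$ factors through $c_1$. Hence
$z_0$ gives the unique central extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Conditions (1)--(3) are equivalent by Theorem~\ref{T1}(2) and
Proposition~\ref{Xr}. The latter also gives (1)$\Rightarrow$(4), and (4) implies
(5) and (6). By Lemmas~\ref{derived} and~\ref{Zres}, each of (5) and (6) gives
$E(B_{\preceq r})\cong E(\S_{\preceq r})$ over $E(\k)$. As in the proof of
Theorem~\ref{T1}(2), this implies that $B_{\preceq r}$ is perfect.
\end{proof}

\section{The functor $\Theta$}\label{sec:theta}

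We construct $\Theta$ over the field $\Q(x)$ with $\delta=x$, and then specialize.

\subsection{Jucys--Murphy elements}

Put $e_i=\bc_ic_i$, $y_i=(u_i-1)/2$ and $v_i=2-u_i$. Thus $u_i=1+2y_i$ and
$v_i=1-2y_i$. The $y_i$ are the Jucys--Murphy elements of Nazarov \cite{Nazarov};
see \cite{RuiSong} for their categorical form. They commute with each other, they
satisfy $y_{q'+1}(f\ot1)=(f\ot1)y_{q+1}$ for $f\in B(q,q')$, and
\begin{gather}
c_iy_{i+1}=-c_iy_i,\qquad y_{i+1}\bc_i=-y_i\bc_i,\label{J1}\\
y_{i+1}s_i=s_iy_i+1-e_i,\qquad s_iy_{i+1}=y_is_i+1-e_i.\label{J2}
\end{gather}
By \cite[Section 2]{Nazarov}, $u_i$ is annihilated by the polynomial
\begin{equation}\label{J3}
\prod_{|k|\le i-1}(T-x-2k)\prod_{|k|\le i-2}(T-2+x+2k)\in\Z[x][T].
\end{equation}
In particular, $u_i$, $v_i$ and $u_i^2-4$ are invertible over $\Q(x)$. Set
\[
a_i=c_iu_i^{-1}=c_iv_{i+1}^{-1},\qquad b_i=v_i\bc_i=u_{i+1}\bc_i,\qquad
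t_i=s_i-2\bc_ia_i.
\]

In the calculations below, the indices $1,2,3$ stand for $i,i+1,i+2$, with $i$
arbitrary. We write $u,v$ for $u_i,v_i$ acting on the object with two fewer
strands. Let $c_{13}=c_1s_2=c_2s_1$ and $\bc_{13}=s_2\bc_1=s_1\bc_2$. The zigzag
identities, \eqref{J1} and \eqref{J2} give
\begin{gather}
a_1\bc_2=u^{-1},\qquad a_2\bc_1=v^{-1},\label{zig}\\
c_{13}(y_1+y_3)=c_1-c_2,\qquad (y_1+y_3)\bc_{13}=\bc_1-\bc_2.\label{y13}
\end{gather}
For instance, $c_1s_2y_3=c_1(y_2s_2+1-e_2)=-c_{13}y_1+c_1-c_2$.

\begin{lemma}\label{key}
We have $a_1t_2=a_2t_1$. Moreover, $a_i\bc_i=1$ and $a_is_i=a_i$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{zig}, the first identity reads
\begin{equation}\label{P}
a_1s_2-2u^{-1}a_2=a_2s_1-2v^{-1}a_1.
\end{equation}
After right multiplication by $u_1v_3$, the two sides become $c_{13}v_3-2c_2$ and
$c_{13}u_1-2c_1$. These agree by \eqref{y13}.

We prove $a_i\bc_i=1$ by induction on $i$. On the first two strands it says
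$x^{-1}x=1$. Suppose that $a_1\bc_1=1$, and put $w=a_2\bc_2-1$. Multiply \eqref{P}
on the right by $\bc_1$ and by $\bc_2$. Using $u+v=2$, we obtain
\[
a_1\bc_{13}=u^{-1},\qquad a_2\bc_{13}=v^{-1}-2u^{-1}w.
\]
Multiplying \eqref{P} by $\bc_{13}$ gives
$1-2u^{-1}a_2\bc_{13}=1+w-2v^{-1}a_1\bc_{13}$. Hence $(1-4u^{-2})w=0$, and $w=0$.

Finally, \eqref{J2} gives $u_1s_1=s_1u_2+2(e_1-1)$. Multiplying on the left by
$a_1$, we get $a_1s_1u_2=2a_1-c_1$. Also $a_1u_2=c_1v_1u_1^{-1}=2a_1-c_1$. Since
$u_2$ is invertible, $a_1s_1=a_1$.
\end{proof}

\subsection{The generic functor}

\begin{proposition}\label{generic}
There is a $\Q(x)$-linear functor $\Theta:B^{2-x}\to B^x$, which is the identity on
objects, with $\Theta(c_i)=a_i$, $\Theta(\bc_i)=b_i$ and $\Theta(s_i)=-t_i$. It
satisfies $\Theta(y_i)=-y_i$.
\end{proposition}

\begin{proof}
By \cite[Theorem 2.6]{LZ}, the monoidal category $B^\delta$ is presented by the
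generators $s,c,\bc$ and the relations
\begin{gather*}
s_1^2=1,\quad c_1s_1=c_1,\quad s_1\bc_1=\bc_1,\quad c_1\bc_1=\delta,\quad
c_1\bc_2=1=c_2\bc_1,\\
c_1s_2=c_2s_1,\quad s_2\bc_1=s_1\bc_2,\quad s_1s_2s_1=s_2s_1s_2.
\end{gather*}
Let $T=-\ot1$ be the endofunctor of $B^x$ that adds a strand. Applied to the last
two strands, $-t$, $a$ and $b$ are natural transformations $T^2\to T^2$,
$T^2\to\mathrm{Id}$ and $\mathrm{Id}\to T^2$. We check that they satisfy the
relations with $\delta=2-x$. This gives a monoidal functor from $B^{2-x}$ to the
endofunctors of $B^x$, and $\Theta$ is its evaluation at the object $0$.

Lemma~\ref{key} gives $t_1^2=1$, $a_1t_1=-a_1$, $a_1t_2=a_2t_1$ and
$a_1b_1=a_1(2-u_1)\bc_1=2-x$. We have $a_1b_2=c_1v_2^{-1}v_2\bc_2=1$ and
$a_2b_1=c_2u_2^{-1}u_2\bc_1=1$. By \eqref{J1} and \eqref{J2},
$s_1u_1\bc_1=(v_1+2x-2)\bc_1$. Hence $s_1b_1=(4-2x)\bc_1-b_1$, and $t_1b_1=-b_1$.
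By \eqref{zig},
\[
t_2b_1=v_1\bc_{13}-2\bc_2,\qquad t_1b_2=u_3\bc_{13}-2\bc_1,
\]
and these agree by \eqref{y13}. For the braid relation, use $a_1t_2t_1=a_2$ and
$s_1s_2\bc_1=\bc_2$ to obtain
\[
t_1t_2t_1=s_1t_2t_1-2\bc_1a_2
=s_1s_2s_1-2\bigl(\bc_2a_1+\bc_{13}a_2t_1+\bc_1a_2\bigr).
\]
The same computation applies with $1$ and $2$ interchanged. It gives the same
result, because $a_2t_1=a_1t_2$.

For the last assertion, note that the first Jucys--Murphy element is the scalar
$(\delta-1)/2$, which changes sign under $\delta\mapsto2-\delta$. Since
$y_{i+1}=s_iy_is_i+s_i-e_i$, it suffices by induction to prove
$y_{i+1}=t_iy_it_i+t_i+b_ia_i$. Equivalently, we need
$y_{i+1}t_i=t_iy_i+1-b_ia_i$. Both sides equal $s_iy_i+1-e_i+2y_i\bc_ia_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Let $\mathcal O\subset\Q(x)$ be generated over $\Z[x]$ by the $(x-2j)^{-1}$ with
$2-r\le j\le r-1$. For $i\le r-1$, the values of \eqref{J3} at $T=0$ and $T=2$ are
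units of $\mathcal O$. Hence $u_i^{-1}$ and $v_i^{-1}$ are polynomials in $u_i$ over
$\mathcal O$.

The category $B_{\preceq r}$ is generated by those $s_i,c_i,\bc_i$ whose source and
target are $\preceq r$, and all of them have $i\le r-1$. So $\Theta$ restricts to a
functor $B^{2-x}_{\preceq r}\to B^x_{\preceq r}$ over $\mathcal O$. Its image
contains $u_i=\Theta(v_i)$ for $i\le r-1$. It therefore contains $c_i=a_iu_i$,
$\bc_i=v_i^{-1}b_i$ and $s_i=t_i+2\bc_ia_i$. On each hom-space, $\Theta$ is thus a
surjection between free modules of the same finite rank, and so is bijective. Now
base change along $\mathcal O\to\k$, $x\mapsto\delta$. \qed

\section{Isomorphisms between truncated Brauer categories}\label{sec:cat}

In this section $\k$ is a field of characteristic $p\ge0$. The ``if'' part of
Theorem~\ref{T4} follows from Proposition~\ref{Xr} and Theorem~\ref{T3}. We prove
the converse using the radicals of the pairing $b$.

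\subsection{The radical bimodules}

An isomorphism $B^\delta_{\preceq r}\to B^{\delta'}_{\preceq r}$ fixes the objects,
since their endomorphism algebras have distinct dimensions. It therefore preserves
the ideal of morphisms factoring through objects smaller than a given $d$. The
quotient of $B(d,q)$ by this ideal is $B^+(d,q)$. Hence the isomorphism preserves
\[
R_{d,q}(\delta)=\{f\in B^+(d,q)\mid gf\in J_d\text{ for all }g\in B(q,d)\}
\cong\ker A_{d,q}.
\]
In particular, it preserves singularity at ranks $\preceq q$ for every
$q\preceq r$.

Write $R_q=R_{q-2,q}$. Every morphism in $J_q$ is a sum of morphisms factoring
through $q-2$, so $J_q$ annihilates $R_q$. Thus $R_q$ is an
$(\S_q,\S_{q-2})$-bimodule. It is an invariant up to automorphisms of the algebras
$\S_q=B(q)/J_q$ and $\S_{q-2}$.

A \emph{link} of rank $q$ and type $m$ is a pair of partitions $\lambda\subset\mu$
with $\mu\vdash q$, such that $\mu/\lambda$ consists of two boxes in different
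columns whose contents add up to $1-m$. Let $K_q(m)=\sum f^\lambda f^\mu$, summed
over these links. The eigenvalue computation in the next lemma goes back to Doran,
Wales and Hanlon \cite{DWH}.

\begin{lemma}\label{radical}
The type of a link of rank $q$ lies in $X_q$. If $p=0$ or $p>q$, then
$R_q(\delta)\cong\bigoplus S^\mu\ot(S^\lambda)^*$, summed over the links of rank $q$
whose type equals $\delta$ in $\k$. In every characteristic,
\begin{equation}\label{bounds}
\max_{m=\delta\text{ in }\k}K_q(m)\le\dim R_q(\delta)\le
\sum_{m=\delta\text{ in }\k}K_q(m).
\end{equation}
\end{lemma}

\begin{proof}
The insertions of one arc form an $\S_{q-2}$-basis of $B^+(q-2,q)$. Hence $R_q$ is
the kernel of the bimodule endomorphism $\sum_{i<j}e_{i,j}$ of $B^+(q-2,q)$. This
endomorphism is $\delta+M$ for an integer matrix $M$. It sends the generator
$\bc_{q-1}$ to $(\delta-1+C_q-C_{q-2})\bc_{q-1}$, where $C_q$ is the sum of the
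transpositions in $\gpS_q$.

We have $B^+(q-2,q)\cong\k[\gpS_q]\ot_{\k[\gpS_2]}\k$. If $p=0$ or $p>q$, Pieri's
rule decomposes it as $\bigoplus S^\mu\ot(S^\lambda)^*$ over all links of rank $q$.
Since $C_q$ acts on $S^\mu$ by the sum of the contents, $\delta+M$ acts by
$\delta-m$ on a summand of type $m$. This proves the second assertion. The first
follows from it and Proposition~\ref{Xr} over $\Q$. The lower bound in
\eqref{bounds} holds because the rank of $m+M$ cannot increase modulo $p$. The
upper bound is the algebraic multiplicity.
\end{proof}

\begin{lemma}\label{links}
Let $q\ge5$. There are $\lfloor q/2\rfloor$ links of rank $q$ and type $q-2$, and
$\lfloor(q-3)/2\rfloor$ of type $q-3$. For odd $m$, transposition is a bijection
between the links of types $m$ and $2-m$.
\end{lemma}

\begin{proof}
If the boxes lie in the columns $j<k$, then $\mu'_j+\mu'_k=m-1+j+k$. The other
columns to the left of column $k$ are nonempty, so $q\ge m+4$ when $k\ge3$. Thus
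for $m\ge q-3$ we have $(j,k)=(1,2)$ and $\mu_1'+\mu_2'=m+2$. For $m=q-2$, the
partition $\mu$ is any partition with exactly two columns. For $m=q-3$, we have
$\mu'=(\mu_1',\mu_2',1)$ with $\mu_2'\ge2$. This gives the counts. If $m$ is odd,
the contents have even sum. The boxes are then not adjacent, so they lie in
different rows as well.
\end{proof}

The links of rank $7$ and type $0$ are
\begin{equation}\label{seven}
(4,1)\subset(4,3),\quad(3,1^2)\subset(3^2,1),\quad
(2^2,1)\subset(3,2^2),\quad(3,2)\subset(4,2,1).
\end{equation}
From this list and the proof of Lemma~\ref{links}, we get
\begin{gather*}
K_5(2)=5,\qquad K_5(-1)=4+10=14,\qquad K_7(0)=56+126+105+175=462,\\
K_7(4)=210+105=315,\qquad K_7(-3)=6+56+70=132,\qquad K_7(-10)=1.
\end{gather*}

\subsection{The first singular rank}

\begin{proposition}\label{first}
Suppose that $B^\delta_{\preceq r}\cong B^{\delta'}_{\preceq r}$, where
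$\delta\ne\delta'$ and $\delta$ is singular at ranks $\preceq r$. Let $q\preceq r$
be minimal such that $\delta$ is singular at ranks $\preceq q$. Then $q\ge5$, we
have $p=0$ or $p>q$, and $\delta+\delta'=2$.
\end{proposition}

\begin{proof}
Both $\delta$ and $\delta'$ lie in the image of $X_q$ in $\k$, and neither lies in
the image of $X_{q-2}$.

\emph{The case $q\le4$.} Since $X_2=\{0\}$, we have $q\ne2$. The matrix $A_{1,3}$ is
the $3\times3$ matrix with diagonal entries $\delta$ and other entries $1$. It has
rank $1$ exactly when $\delta=1$, and rank $2$ exactly when $\delta=-2\ne1$. As
$X_3=\{1,-2\}$, this excludes $q=3$. If $q=4$, then $\delta,\delta'\ne0$ and
$A_{0,4}=\delta A_{1,3}$. Its rank excludes the values $1$ and $-2$, which leaves
$\{\delta,\delta'\}=\{-4,2\}$ and $p\ne2,3$. But then only $R_4(-4)$ has a
constituent with $f^\mu=1$.

\emph{The case $q\ge5$ and $0<p\le q$.} For $q\ge9$, the set $X_{q-2}$ contains the
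$2q-9\ge p$ consecutive integers from $6-q$ to $q-4$, which is impossible. For
$q=8$, it contains $-2,\dots,4$, which is also impossible. For $q=5,6,7$, two
residues in the image of $X_q$ remain outside the image of $X_{q-2}$ only if
\[
(q,p,\{\delta,\delta'\})=(5,3,\{0,2\}),\quad(5,5,\{2,4\}),\quad(7,7,\{0,4\}).
\]
In the second case, \eqref{bounds} gives $\dim R_5(2)=5<14\le\dim R_5(4)$. In the
third, it gives $\dim R_7(4)\le315+132+1<462\le\dim R_7(0)$. For the first case,
note that $A_{0,6}=\delta A_{1,5}$. By Hanlon and Wales \cite[Theorem 3.1]{HW}, the
eigenvalues of $A_{1,5}$ are therefore
\[
(\delta+2)(\delta+4),\qquad(\delta+2)(\delta-1),\qquad(\delta-1)(\delta-2).
\]
So, for $p=3$, this matrix is invertible at $\delta=0$ and not at $\delta=2$.

\emph{The case $q\ge5$ and $p=0$ or $p>q$.} Let $n$ be the odd one of $q-3$ and
$q-2$. Then $X_q\setminus X_{q-2}$ consists of
\[
4-2q,\quad6-2q,\quad q-3,\quad q-2,\quad2-n,
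\]
together with $0$ if $q=7$. Let $Y$ and $Y'$ be the sets of these integers that map
to $\delta$ and to $\delta'$. They are disjoint and nonempty. By
Lemma~\ref{radical}, the multiset of pairs $(f^\lambda,f^\mu)$ over the links with
type in $Y$ equals that for $Y'$.

The link $(q-2)\subset(q)$, of type $4-2q$, is the only one with $f^\mu=1$. So
$4-2q\notin Y\cup Y'$. The partitions with $f^\mu=q-1$ are $(q-1,1)$ and its
transpose, together with $(3^2)$ and $(2^3)$ if $q=6$ \cite[Section 2.4]{JK}. Hence
the only links with $(f^\lambda,f^\mu)=(q-3,q-1)$ are $(q-3,1)\subset(q-1,1)$, of
type $6-2q$, and $(3,1)\subset(3^2)$, whose type $0$ lies in $X_4$. So
$6-2q\notin Y\cup Y'$.

Now compare the numbers of links. If $q=7$, the remaining types $5,4,-3,0$ are
distinct in $\k$ and have $3,2,3,4$ links. Thus $\{\delta,\delta'\}=\{5,-3\}$. If
$q\ne7$, the remaining types are $n$, $2-n$ and one even integer. By
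Lemma~\ref{links}, the first two have the same positive number of links, and the
third has a different positive number. Moreover, $n\ne2-n$ in $\k$, since
$0<n-1<q$. The only possibility is $\{Y,Y'\}=\{\{n\},\{2-n\}\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

Suppose that the categories are isomorphic and that (1)--(3) all fail. By
Proposition~\ref{first}, we have $r\ge5$, $p\notin\{2,3,5\}$ and
$\delta+\delta'=2$. Since (3) fails, $\{\delta,\delta'\}=\{-2k,2k+2\}$ for an
integer $k$ with $0\le k\le r-2$. Choose $k$ minimal, and say $\delta=-2k$. If
$p>0$, then $p\ge2k+3$. Indeed, $p-1-k$ gives the same pair, and $p=2k+1$ would give
$\delta=\delta'$.

If $k=0$ and $r$ is odd, then $\delta'=2$ is singular at ranks $\preceq5$ and
$\delta=0$ is not, a contradiction. Otherwise, choose $q\in\{k+2,k+3\}$ with
$q\preceq r$. Then $p=0$ or $p>q$. Transposition matches the links for $\delta$ and
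for $\delta'$ whose boxes lie in different rows. The other links add two adjacent
boxes to one row. If their contents are $c$ and $c+1$, the type is $-2c$, and
$1-q/2\le c\le q-2$.

There is such a link for $\delta$, with $c=k$ and with $\lambda=(k)$ or $(k,1)$. For
$\delta'$ we would need $c=-k-1$ in $\k$. This is impossible, since
$-k-1<c\le k+1$, and $k+1<p-k-1$ when $p>0$. Hence
$\dim R_q(\delta)>\dim R_q(\delta')$, a contradiction. \qed

\begin{corollary}
The Brauer categories $B^\delta$ and $B^{\delta'}$ over a field $\k$ are isomorphic
if and only if $\delta=\delta'$, or neither lies in the image of $\Z$, or $\k$ has
characteristic $0$ and $\delta,\delta'$ are odd integers with sum $2$.
\end{corollary}

\begin{proof}
An isomorphism fixes each object $q\ge2$ for reasons of dimension. It also fixes
$0$ and $1$, since $B(0,2)\ne0=B(1,2)$. Necessity now follows from
Theorem~\ref{T4} for all $r$. For sufficiency, note that $L$ and $\Theta$ are
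compatible with truncation.
\end{proof}

\section{Isomorphisms between Brauer algebras}\label{sec:alg}

Let $\k$ be a field of characteristic $0$. We recover $\delta$ from the standard
modules that lie highest in their blocks. The use of the uniqueness of
quasi-hereditary structures for such a purpose follows Coulembier's classification
of the blocks of category $\mathcal O$ \cite{Coulembier}.

\subsection{Heights}

In characteristic $0$, $B(r)$ is semisimple exactly when $\delta$ is non-singular at
ranks $\preceq r$, by Theorem~\ref{T2} and \cite{Rui,RuiSi}. So the ``if'' part of
Theorem~\ref{T5} follows from Theorem~\ref{T4}. For the converse, we may assume
that $\delta,\delta'\in X_r$. By Theorem~\ref{T3}, we may also assume that
\emph{neither is a negative odd integer}. We must show that $\delta=\delta'$.

Let $\Lambda_r$ be the set of partitions $\mu$ with $|\mu|\preceq r$. If $\delta=0$
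and $r$ is even, then $B(r)$ has $|\Lambda_r|-1$ simple modules. In all other cases
it has $|\Lambda_r|$ simple modules $L(\mu)$, and it is quasi-hereditary with a
duality fixing them \cite{GL}. So we may exclude the first case. The standard
module $\Delta(\mu)$ has dimension $f^\mu$ times the number of partial matchings of
$r$ points leaving $|\mu|$ points unmatched.

A finite-dimensional algebra with a duality fixing the simple modules has at most
one set of standard modules \cite[Theorem 2.1.1]{Coulembier}. Order $\Lambda_r$ by
the transitive closure of the relation $[\Delta(\lambda):L(\mu)]\ne0$, read as
$\lambda\le\mu$. Let the \emph{height} $h(\mu)$ be the greatest length of a chain
ending at $\mu$. Then the following are invariants of the algebra:
\[
\ell=\max_{\mu\in\Lambda_r}h(\mu)\ge1,\qquad
N=\#\{\mu\in\Lambda_r\mid h(\mu)=\ell\},
\]
and the multiset $D$ of the dimensions of the $N$ standard modules of height $\ell$.

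To compute them, put $P(\mu)=\{\mu'_i-i+1-\delta/2\mid i\ge1\}$. Label each positive
$a\in\Z+\delta/2$ by $\times$, $\circ$, $\wedge$ or $\vee$, according as $P(\mu)$
contains both of $\pm a$, neither, only $a$, or only $-a$. Call the positions
labelled $\times$ or $\circ$ \emph{core} positions. Number the other, \emph{free},
positions $1,2,\dots$ from the left, and let $U$ be the set of numbers carrying
$\wedge$.

Martin \cite{Martin} determined the decomposition numbers for all $\delta\in\Z$; see
also \cite{CD,DM} for the formulation by cap diagrams. We use only the following
consequence. The order on $\Lambda_r$ is generated by the downward moves below,
which keep the core labels and do not change whether $0\in P(\mu)$:
\begin{itemize}
\item replace $i+1\in U$ by $i$, if $i\ge1$ and $i\notin U$;
\item remove $\{1,2\}\subset U$, if $0\notin P(\mu)$;
\item remove $1\in U$, if $0\in P(\mu)$.
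\end{itemize}
Hence $h(\mu)=\sum_{i\in U}(i-1)$ if $0\notin P(\mu)$, and
$h(\mu)=\sum_{i\in U}i$ if $0\in P(\mu)$. Indeed, each move lowers this number by
$1$, and some move applies whenever it is positive.

\subsection{The size of a partition of given height}

Write $\delta=2m+1$, $2m+2$ or $-2m$ with $m\ge0$. The empty partition then has $m$
core positions. Suppose that $\mu$ has $t$ core positions. For each of them, let $g$
be the number of free positions to its left, and put
\[
w(g)=g+2\,\#\{i\in U\mid i>g\}.
\]
Let $W$ be the sum of the $t$ numbers $w(g)$. Put $\eta=1/2$ for odd $\delta$ and
$\eta=0$ for even $\delta$. Adding a box increases
$\sum_{\text{core}}a+2\sum_{\wedge}a$ by $1$. It follows that
\begin{equation}\label{size}
|\mu|=\sum_{j=m+1}^t(j-\eta)+2\sum_{i\in U}(i-\eta)+W.
\end{equation}

The difference $\#\times-\#\circ$ depends only on $\delta$ and on whether
$0\in P(\mu)$. So $t$ exceeds its least possible value by an even number. For the
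least $t$, all core labels agree, and $\mu$ is specified by $U$ and by an arbitrary
multiset of $t$ values $g$. In this case \eqref{size} reads as follows, with
$h=h(\mu)$.
\[
\begin{array}{c|c|c|c|l}
\text{row}&\delta&0\in P(\mu)&t&|\mu|\\\hline
1&2m+1&\text{no}&m&2h+|U|+W\\
2&2m+2&\text{no}&m&2h+2|U|+W\\
3&2m+2&\text{yes}&m+1&2h+m+1+W\\
4&-2m&\text{yes}&m&2h+W\\
5&-2m&\text{no}&m+1&2h+2|U|+m+1+W
\end{array}
\]
Let $h\ge1$, so that $U\ne\emptyset$ and $w(g)\ge1$. The small values of $w$ are:
\begin{itemize}
\item $w(g)=1$ if and only if $g=1$ and $U=\{1\}$, which forces $0\in P(\mu)$ and
$h=1$;
\item $w(g)=2$ if and only if either $g=0$ and $|U|=1$, or $g=2$ and
$U\subset\{1,2\}$;
\item $w(g)=3$ if and only if either $g=1$ and $|U\setminus\{1\}|=1$, or $g=3$ and
$U\subset\{1,2,3\}$.
\end{itemize}

Suppose that $\delta\ne0$. If $t$ is not least, or if $\mu$ is in row 5, then
\eqref{size} gives $|\mu|\ge2h+3m+4\ge2h+|\delta|+2$. Rows 1--4 give
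$|\mu|\ge2h+|\delta|$, except when $\delta<0$ and $h=1$. For $h\ge2$, both sizes
$2h+|\delta|$ and $2h+|\delta|+1$ occur, as Lemma~\ref{top} shows. Consequently
\begin{equation}\label{range}
r\le2\ell+|\delta|+1,
\end{equation}
and all elements of height $\ell$ in $\Lambda_r$ lie in rows 1--4.

Suppose that $\delta=0$. The odd sizes are then at least $2h+5$. Equality holds in
row 5 for $U=\{h+1\}$ with $g=0$, or with $g=2$ if $h=1$. The only other cases of
equality have $0\in P(\mu)$, $t=2$, $U=\{1\}$ and both $g=1$, with the two possible
orders of $\times$ and $\circ$. Hence $r=2\ell+5$.

\subsection{The case $\ell\ge2$}

Put $e=r-2\ell$ and $\gamma_k=(r-k-1,2,1^{k-1})$.

\begin{lemma}\label{top}
If $\ell\ge2$, then all elements of height $\ell$ have size $r$, and one of the
following cases holds. The column $\mu$ lists one of these elements.
\[
\begin{array}{c|c|c|c|c|c}
&\delta&\mu&N\ (\ell=2)&N\ (\ell=3)&N\ (\ell\ge4)\\\hline
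\text{\rm(a)}&-e\ \ (e\ge2\text{ even})&(e+\ell+1,1^{\ell-1})&e/2+1&2&1\\
\text{\rm(b)}&e\ \ (e\ge1)&(\ell+1,1^{e+\ell-1})&1&1&1\\
\text{\rm(c)}&1-e\ \ (e\ge3\text{ odd})&\gamma_{\ell-1}&e-1&4&\ge1\\
\text{\rm(d)}&1\ \ (e=2)&\gamma_\ell'&1&2&\lceil\ell/2\rceil\\
&2\ \ (e=3)&\gamma_\ell'&2&2&1\\
&e-1\ \ (e\ge4)&\gamma_\ell'&2&1&1\\
\text{\rm(e)}&0\ \ (e=5)&\gamma_{\ell+1}&1&1&1
\end{array}
\]
\end{lemma}

\begin{proof}
Case (e) was treated above. For $\delta\ne0$, we enumerate the partitions of height
$\ell$ and size $2\ell+|\delta|$ or $2\ell+|\delta|+1$. Their existence for every
height $\ge2$ gives \eqref{range}, and hence the first assertion.

In (a), we are in row 4 and all $w(g)$ equal $2$. Either $U=\{\ell\}$ and all $g=0$,
which is the listed partition, or $U=\{2\}$ and $g\in\{0,2\}$, or $U=\{1,2\}$ and all
$g=2$.

In (b), we are in row 1 or 2, with $U=\{\ell+1\}$ and all $g=0$.

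In (c), we are in row 4, one $w(g)$ equals $3$ and the others equal $2$. The listed
partition has $U=\{\ell\}$, one $g=1$ and the other $g=0$. For $\ell=2$, one $g$ lies
in $\{1,3\}$ and the others in $\{0,2\}$, giving $2m=e-1$ elements. For $\ell=3$, each
of $U=\{3\}$ and $U=\{1,2\}$ gives two.

In (d) with $\delta=1$, there are no core positions and $|U|=2$. The listed partition
has $U=\{1,\ell+1\}$. For $\delta=2$, we are in row 3 with a single core position,
and $w(g)=2$. The listed partition has $U=\{\ell\}$ and $g=0$. For $\delta\ge3$, we
are in row 1 or 2, $U=\{\ell+1\}$, and all but one $g$ are $0$. The remaining $g$ is
$1$, which is the listed partition, or it is $3$ and $\ell=2$.
\end{proof}

Let $f_a,\dots,f_e$ be the dimensions $f^\mu$ of the listed partitions. The hook
length formula gives
\[
f_a=\binom{r-1}{\ell-1},\qquad f_b=\binom{r-1}{\ell},\qquad
f^{\gamma_k}=\binom r{k+1}\frac{k(r-k-2)}{r-1}.
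\]
We have $f^{\gamma_k}/f^{\gamma_{k-1}}=\phi(r-k-1)/\phi(k)$, where $\phi(z)=z-1/z$.
This exceeds $1$ when $r>2k+1$. So $f_a<f_b$ and $f_c<f_d<f_e$, whenever these cases
are available for the given $e$. Moreover,
\[
\frac{f_d}{f_b}=\frac{r\ell(r-\ell-2)}{(r-1)(\ell+1)}>1,\qquad
\frac{f_c}{f_b}=\frac{r(\ell-1)(r-\ell-1)}{(r-1)(r-\ell)}\ne1,
\]
the last ratio being less than $1$ for $\ell=2$ and greater than $1$ for $\ell\ge3$.
Cases (a) and (c) have $e$ of opposite parities. Hence, for fixed $r$ and $\ell$,
different cases give different dimensions. If $N=1$, then $D$ determines $\delta$.

By the table, two cases have the same $r$, $\ell$ and $N>1$ only twice.
\begin{itemize}
\item For $r=7$ and $\ell=2$, the parameter $2$ gives $(3,2,1^2)$ and $(3^2,1)$, so
$D=\{35,21\}$. For the parameter $-2$, $D$ contains $f^{(5,2)}=14$.
\item For $r=8$ and $\ell=3$, the parameter $-2$ gives $(6,1^2)$ and $(4^2)$, so
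$D=\{21,14\}$. For the parameter $1$, $D$ contains $f^{(4,2,1^2)}=90$.
\end{itemize}
Thus $\delta=\delta'$ whenever $\ell\ge2$.

\subsection{The case $\ell=1$}

Here $r\ge3$. By \eqref{range} and the discussion preceding it, the possibilities are
\begin{gather*}
\text{(a) }\delta=-2m,\ m+2\le r\le2m+2;\qquad\text{(b) }\delta=r-2;\qquad
\text{(c) }\delta=-2m,\ r=2m+3;\\
\text{(d) }\delta=r-3\ge1;\qquad\text{(e) }\delta=0,\ r=7,
\end{gather*}
with $m\ge1$ in (a) and (c).

Only $\Delta((r))$ and $\Delta((1^r))$ have dimension $1$. A label $\wedge$ occurs for
$(1^r)$ only if $r\le\delta$, and for $(r)$ only if $r\le2-\delta$. In case (a), the
partition $(r)$ has $\wedge$ at $r-1-m$ and $0\in P((r))$, so it has height $1$. Hence
case (a) is characterized by $1\in D$.

In (a) and (c), we are in row 4 with $U=\{1\}$. So $w(0)=2$, $w(g)=g$ for $g\ge1$, and
$|\mu|=m+2+d$ with $d=\sum(w(g)-1)$. Let $\pi(d)$ be the number of partitions of size
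at most $d$. Sorting by the number of core positions with $g=0$, we find $\pi(d)$
elements with a given $d\le m$, and $\pi(m+1)-m-2$ elements with $d=m+1$. In case (a),
therefore,
\[
N=\sum_{d\preceq r-m-2}\pi(d).
\]
This is strictly decreasing in $m$, so it determines $\delta$. In case (c), $N=2$ for
$m=1$ and $N=5$ for $m=2$. For $m\ge3$, the bound $\pi(d)\ge2d$ gives
$N\ge\pi(m+1)-m-2+\pi(m-1)\ge3m-2$. Thus $N>r-3$ in case (c) when $r\ge7$.

In case (b), rows 1 and 2 contribute the $m+1$ elements with $U=\{2\}$ and
$g\in\{0,2\}$. Row 3 contributes one element, with all $g=1$. So
$N=\lfloor r/2\rfloor$.

In case (d), rows 1 and 2 contribute $2m$ elements with $U=\{2\}$, having one
$g\in\{1,3\}$ and the others in $\{0,2\}$. Row 1 has one more, with $U=\{1,2\}$ and all
$g=2$. Row 3 has two, with one $g\in\{0,2\}$ and the others equal to $1$. So $N=r-3$.

In case (e), $N=4$, and the elements are the larger partitions in \eqref{seven}.

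Among (b)--(e), equal values of $N$ therefore occur only for $r=5,6,7$, as follows.
\[
\begin{array}{c|r|l|l}
r&\delta&\text{elements of height }1&D\\\hline
5&3&(2,1^3),\ (2^2,1)&4,\ 5\\
5&2&(2^2,1),\ (3,2)&5,\ 5\\
5&-2&(3,1^2),\ (3)&6,\ 10\\\hline
6&4&(2,1^4),\ (2^3),\ (2^2,1^2)&5,\ 5,\ 9\\
6&3&(2^3),\ (2^2,1^2),\ (3,2,1)&5,\ 9,\ 16\\\hline
7&4&(2^2,1^3),\ (2^3,1),\ (3,2^2),\ (3,2,1^2)&14,\ 14,\ 21,\ 35\\
7&0&(4,3),\ (3^2,1),\ (3,2^2),\ (4,2,1)&14,\ 21,\ 21,\ 35
\end{array}
\]
In each group the multisets $D$ differ. This completes the proof of
Theorem~\ref{T5}. \qed

\begin{corollary}\label{largep}
For each $r$ there is a finite set of primes with the following property. Over any
field whose characteristic is not in this set, $B^\delta(r)\cong B^{\delta'}(r)$ if and
only if one of the conditions (1)--(3) of Theorem~\ref{T4} holds.
\end{corollary}

\begin{proof}
By Theorems~\ref{T2} and~\ref{T4}, we need only prove necessity when $\delta$ and
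$\delta'$ are the images of distinct $m,m'\in X_r$. If $m$ and $m'$ are odd with sum
$2$, then (3) holds in all large characteristics. Otherwise, by Theorem~\ref{T5}, the
polynomial equations over $\Z$ describing an isomorphism $B^m(r)\to B^{m'}(r)$ and its
inverse have no solution in $\overline\Q$. By the Nullstellensatz, they have no
solution in any field of sufficiently large characteristic.
\end{proof}

\end{document}
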